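\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Pa}{{\mathcal P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\tp}{\widetilde{\varphi}}

\begin{document}

\title{$E$-rings and localizations of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every ring $R$ defines a localization $L_R$ of the category of groups,
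and $L_R\Z=R$ when $R$ is an $E$-ring. We prove that for every ring $R$
and every nilpotent group $G$, the group $L_RG$ satisfies all laws of
$G$. More generally, this holds for every localization defined by
homomorphisms whose domains are nilpotent of class at most two. So
Farjoun's nilpotency question, whose general answer is negative, has a
positive answer for all these functors. We compute $L_RG$ for
torsion-free $E$-rings and finitely generated torsion-free nilpotent
groups. In contrast, the Myasnikov--Remeslennikov completion over a
torsion-free commutative ring $R$ preserves nilpotency only when
$R\subseteq\Q$. We also settle two problems of Ivanov, Kadantsev and
Krasilnikov.
\end{abstract}

\maketitle

\section{Introduction}

An $E$-ring, in the sense of Schultz \cite{S}, is a unital ring $R$ whose
additive endomorphisms are determined by their value at $1$. These rings
are exactly the images of the group $\Z$ under localization functors, and
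for this reason they also describe the homotopical localizations of the
circle, see \cite{CRT}. They are abundant. Dugas, Mader and Vinsonhaler
\cite{DMV} found arbitrarily large ones, and G\"obel, Shelah and
Str\"ungmann \cite{GSS} constructed in ZFC an $E$-ring of cardinality
$\aleph_1$ all of whose countable additive subgroups are free.

However large it is, a localization of $\Z$ is commutative. In the 1990s
Farjoun asked whether localizations of nilpotent groups are likewise
nilpotent. This is true up to class two, see \cite{Li}, \cite{C}.
Akhtiamov, Ivanov and Pavutnitskiy \cite{AIP} proved it in every class
for localizations which preserve reflexive coequalizers. On the other
hand, Ivanov and Kadantsev \cite{IK} recently found a finite $p$-group
with a non-nilpotent localization. The problem is therefore to decide
which localizations preserve nilpotency.

The basic case comes from rings. Call a group $C$ {\em $R$-local} if each
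$g\in C$ is the image of $1$ under a unique homomorphism $R^+\to C$, and
let $L_RG$ be the universal $R$-local group receiving a homomorphism from
$G$. Thus $R^+$ is $R$-local precisely when $R$ is an $E$-ring. The
functors $L_R$ need not preserve reflexive coequalizers. Ivanov,
Kadantsev and Krasilnikov \cite{IKK} proved that they preserve nilpotency
when $R$ is binomial, or more generally carries a normed
pre-$\lambda$-structure. They reduced the general question to $E$-rings,
and they left it open even for the $E$-ring
\[ \E=\Z\bigl[\sqrt2,\,(3+\sqrt2)^{-1}\bigr]\subseteq\Z_7, \]
see \cite[Problem 2]{IKK}. Almost-free $E$-rings of infinite rank are not
binomial either, since $R/pR$ is an infinite-dimensional algebra whose
additive structure need not respect the congruence $r^p\equiv r$; indeed
the rings of \cite{GSS} contain a polynomial variable for which this
congruence fails.

We will prove that no condition on the ring is needed, and that rings can
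be replaced by much more general data. {\em If $L$ is the localization
with respect to any class of homomorphisms whose domains are nilpotent of
class at most two, then $LG$ satisfies all laws of $G$ for every
nilpotent group $G$} (Main Theorem \ref{main}). The codomains are
arbitrary. For domains of class at most $k$, the same conclusion holds as
soon as $L$ sends groups of class at most $k$ to nilpotent groups. In
view of \cite{IK}, some hypothesis of this kind is necessary. It also
follows that these functors send a finite $p$-group to one of its
quotients, which is the subject of Farjoun's second question.

For a torsion-free $E$-ring $R$ and a finitely generated torsion-free
nilpotent group $G$ we then describe $L_RG$ explicitly (Theorem
\ref{compute}); the binomial case is in \cite{IKK}. In particular the
existence theorem of \cite{GSS} passes from $\Z$ to all such groups $G$.

Two further results show what goes wrong with the other natural
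approaches. First, one may keep the powers $g^r$ and give up their
uniqueness. This leads to the $R$-groups and the tensor completion $C_RG$
of Myasnikov and Remeslennikov \cite{MR}. As reported in \cite{IKK},
nilpotency of $C_RG$ for nilpotent $G$ was assumed in \cite{J}, in a step
which its author has since corrected. We know of no earlier
counterexample. We show that {\em for a torsion-free commutative ring $R$
the functor $C_R$ preserves nilpotency if and only if $R\subseteq\Q$}
(Theorem \ref{completion}). Second, \cite[Problem 1]{IKK} asks for a
quasi-variety of $R$-groups which contains the $R$-local groups and is
closed under quotients by the center; this is what their induction
requires. We show that for $R=\E$ there is none (Proposition
\ref{center}).

Accordingly our induction never passes to a quotient. It passes to normal
subgroups of smaller class inside one fixed local group. Its main tool is
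the rigidity of polynomial maps discovered in \cite[Section 3]{IKK}, for
which we include a short proof.

For nilpotent groups we refer to \cite{H} and \cite{HMR}. We write
$\gamma_j(G)$ for the lower central series, $G'=\gamma_2(G)$, $Z(G)$ for
the center, and $[g,h]=ghg^{-1}h^{-1}$. A law of $G$ is a word which
vanishes identically on $G$. All rings are unital and non-zero.

\section{Closures, degrees and weights}

This section provides the tools for enlarging a subgroup of a local group
without losing its laws.

Fix a class $\F$ of group homomorphisms $f:A\to B$. A group $C$ is
{\em local} if for each such $f$ and each homomorphism $\varphi:A\to C$
there is a unique homomorphism $\tp:B\to C$ with $\tp f=\varphi$. The
{\em localization} $\eta:G\to LG$ is the universal homomorphism from $G$
to a local group. It exists whenever $\F$ is a set; if $\F$ is a proper
class, we assume that it exists.

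\begin{definition}
A subgroup $H$ of a local group $C$ is {\bf closed} if
$\varphi(A)\subseteq H$ implies $\tp(B)\subseteq H$, for all $f:A\to B$
in $\F$ and all $\varphi:A\to C$. The {\bf closure} $\cl(G)$ of a
subgroup $G$ is the intersection of the closed subgroups containing it.
\end{definition}

The functor $L_R$ belongs to $\F=\{\Z\to R^+\}$. In an $R$-local group we
denote by $r\mapsto g^r$ the homomorphism which sends $1$ to $g$. A
subgroup is closed exactly when it is closed under these powers, and
homomorphisms between $R$-local groups preserve powers.

\begin{lemma}\label{basic}
Let $C$ be local.
\begin{enumerate}
\item Closed subgroups of $C$ are local, and centralizers are closed.
\item An element of $C$ which normalizes a subgroup $G$ also normalizes
$\cl(G)$.
\item For every group $G$ we have $LG=\cl(\eta G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Closed subgroups are local by definition. For $g\in C$ the extension of
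$g\varphi g^{-1}$ is $g\tp g^{-1}$, by uniqueness. Hence centralizers are
closed and conjugates of closed subgroups are closed. This proves (1) and
(2). Since $\cl(\eta G)$ is local, $\eta$ extends to a homomorphism
$LG\to\cl(\eta G)$. As an endomorphism of $LG$ it is the identity, which
gives (3).
\end{proof}

The next lemma is the known case of class two \cite{Li}, \cite{C}, stated
for closures.

\begin{lemma}\label{two}
If a subgroup $G$ of a local group is nilpotent of class at most two,
then so is $\cl(G)$.
\end{lemma}

\begin{proof}
Put $D=\cl(G)$ and $Z=Z(D)$. As centralizers are closed, $Z$ is closed
and $G'\subseteq Z(G)\subseteq Z$. For $g\in D$ consider the subgroup
\[ D_g=\{d\in D:[g,d]\in Z\}. \]
We show that it is closed. If $\varphi(A)\subseteq D_g$, then
$\psi(a)=[g,\varphi(a)]$ defines a homomorphism $A\to Z$, with an
extension $\widetilde\psi:B\to Z$. The homomorphism
$b\mapsto\widetilde\psi(b)\tp(b)$ extends $g\varphi g^{-1}$, so it equals
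$g\tp g^{-1}$. Thus $\tp(B)\subseteq D_g$.

For $g\in G$ we have $G\subseteq D_g$, hence $D_g=D$. This says that
$G\subseteq D_d$ for all $d\in D$. Therefore $D_d=D$ for all $d\in D$,
that is, $D'\subseteq Z$.
\end{proof}

We turn to polynomial maps, compare \cite{Le}. Functions into a group are
multiplied pointwise.

\begin{definition}
Let $B$ and $N$ be groups. A function $u:B\to N$ has {\bf degree}
$\le0$ if it is constant. For $d\ge1$ it has degree $\le d$ if for every
$b\in B$ there are functions $v,v':B\to N$ of degree $\le d-1$ with
\[ u(bx)=v(x)u(x)\quad\text{and}\quad u(xb)=u(x)v'(x)
\qquad(x\in B). \]
\end{definition}

Homomorphisms have degree $\le1$. The following lemma is a form of the
injectivity theorem of \cite[Section 3]{IKK}.

\begin{lemma}\label{rigid}
Let $A_0$ be a subgroup of $B$, and let $N$ be a nilpotent group such
that every homomorphism $B\to N$ which is trivial on $A_0$ is trivial.
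Let $u:B\to N$ be a finite product of functions of finite degree and of
their inverses. If $u$ is trivial on $A_0$, then $u$ is trivial.
\end{lemma}

\begin{proof}
Let $D$ bound the degrees of the factors of $u$. Let $\Pa\subseteq N^B$
be the group generated by all functions of degree $\le D$. Give a
generator of least degree $d$, and its inverse, the weight $D+1-d$. The
weight of an iterated commutator of these elements is the sum of the
weights of its entries. Let $\Pa_j$ be generated by the iterated
commutators, including those of length one, of weight at least $j$. Then
$\Pa_1=\Pa$ and $[\Pa_i,\Pa_j]\subseteq\Pa_{i+j}$. If $N$ has class $c$,
then $\Pa_j=1$ for $j>c(D+1)$.

A left or right translation of the argument changes a generator of weight
$j$ only by an element of $\Pa_{j+1}$. So translations preserve each
$\Pa_j$ and act trivially on $\Pa_j/\Pa_{j+1}$. Moreover, the
endomorphism which sends $v$ to the constant function $v(1)$ preserves
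each $\Pa_j$, because constants have the largest weight $D+1$.

Let $I$ be the group of all functions in $\Pa$ which are trivial on
$A_0$. We prove $I\cap\Pa_j=1$ by downward induction on $j$. Assume
$I\cap\Pa_{j+1}=1$ and let $u\in I\cap\Pa_j$. For $a\in A_0$ the function
$x\mapsto u(xa)u(x)^{-1}$ belongs to $I\cap\Pa_{j+1}$. Hence
\begin{equation}\label{inv}
u(xa)=u(x)\qquad(x\in B,\ a\in A_0).
\end{equation}
Now fix $b\in B$ and put $v(x)=u(bx)u(x)^{-1}$. Then $v\in\Pa_{j+1}$, and
so the constant function $v(1)=u(b)$ also lies in $\Pa_{j+1}$. By
(\ref{inv}) we have $v(a)=u(b)$ for all $a\in A_0$. Thus
$u(b)^{-1}v\in I\cap\Pa_{j+1}=1$, which means that $u(bx)=u(b)u(x)$ for
all $x$. So $u$ is a homomorphism, and it is trivial by hypothesis.
\end{proof}

We can now prove the step which will be iterated in Section 4.

\begin{lemma}\label{step}
Let $G$ be a subgroup of a local group $C$, let $f:A\to B$ belong to
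$\F$, and let $\varphi:A\to G$. Suppose that $\tp(B)$ lies in a nilpotent
subgroup $N$ of $C$ which is normalized by $G$. Then
$\langle G,\tp(B)\rangle$ satisfies all laws of $G$.
\end{lemma}

\begin{proof}
Let $w$ be a law of $G$ and let
$h_1,\dots,h_m\in\langle G,\tp(B)\rangle$. Write each $h_i$ as a product
of elements of $G$ and of $\tp(B)$. Keep the former fixed, and replace
the latter by $\tp(b_1),\dots,\tp(b_n)$ with independent variables
$b_j\in B$. Then $w(h_1,\dots,h_m)$ is a value of a function
$U:B^n\to GN$. This function is trivial on $f(A)^n$, because
$\tp f(A)\subseteq G$.

We show by induction on $j$ that $U$ is trivial on
$B^j\times f(A)^{n-j}$. Fix $b_1,\dots,b_{j-1}\in B$ and
$b_{j+1},\dots,b_n\in f(A)$. As a function of the remaining variable, $U$
has the form
\[ u(b)=c_0\,\tp(b)^{\pm1}c_1\,\tp(b)^{\pm1}\cdots\tp(b)^{\pm1}c_l
\qquad(c_i\in GN). \]
By induction $u$ is trivial on $f(A)$. In particular
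$c_0c_1\cdots c_l=u(1)=1$. Moving the constants to the right, we see that
$u$ is a product of $GN$-conjugates of $\tp$ and of their inverses. These
conjugates are homomorphisms $B\to N$, since $N$ is normal in $GN$. As
$C$ is local, a homomorphism $B\to N$ which is trivial on $f(A)$ is
trivial. Hence Lemma \ref{rigid} gives $u=1$.
\end{proof}

\section{The Constructions}

In this section $R$ is a commutative ring. We build three groups with
powers from $R$. The first will turn out to be $L_RG$, and the other two
are counterexamples. Following \cite{MR} we use this notion.

\begin{definition}
An {\bf $R$-group} is a group with operations $g\mapsto g^r$ $(r\in R)$
such that
\begin{enumerate}
\item[(R1)] $g^{r+s}=g^rg^s$;
\item[(R2)] $g^1=g$;
\item[(R3)] $(g^r)^s=g^{rs}$;
\item[(R4)] $(hgh^{-1})^r=hg^rh^{-1}$;
\item[(R5)] $(gh)^r=g^rh^r$ whenever $gh=hg$.
\end{enumerate}
The {\bf tensor completion} $C_RG$ is the universal $R$-group receiving a
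homomorphism from $G$.
\end{definition}

Every $R$-local group is an $R$-group \cite[Section 2]{IKK}. Other
examples come from Lie algebras. If $S$ is a commutative $\Q$-algebra and
$\h$ is a nilpotent Lie $S$-algebra, the Campbell--Hausdorff formula
turns $\h$ into a group $\exp\h$. It is an $S$-group under
$g^s=\exp(s\log g)$. Two elements commute exactly when their logarithms
commute, and $\log$ is additive on abelian subgroups.

For the first construction let $R$ be a torsion-free $E$-ring and
$S=\Q\otimes R$. Let $G$ be a finitely generated torsion-free nilpotent
group with rational Mal'cev Lie algebra $\g$. Put
$G_S=\exp(\g\otimes_\Q S)$.

\begin{definition}
$G_R$ is the smallest subgroup of $G_S$ which contains $G$ and is closed
under the powers $g\mapsto g^r$ for $r\in R$.
\end{definition}

\begin{lemma}\label{GR}
The group $G_R$ is $R$-local. It has a finite central series whose
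factors embed in $R^+$.
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_n$ of $\g$ such that $[e_i,e_j]$ is a
combination of the $e_l$ with $l>i,j$. The $l$-th coordinate of the
Campbell--Hausdorff product of $u$ and $v$ is $u_l+v_l$ plus a rational
polynomial, without constant term, in the coordinates of smaller index.
Divide $e_1,e_2,\dots$ successively by suitable positive integers. We may
then assume that all these polynomials have integer coefficients, and
that the logarithms of a finite generating set of $G$ have integer
coordinates.

Now $\exp(\bigoplus_lRe_l)$ is a subgroup of $G_S$ which contains $G$ and
is closed under powers from $R$. So it contains $G_R$. Its coordinates
give a central series with factors $R^+$, and this proves the second
statement.

For $g\in G_R$ the map $r\mapsto g^r$ is a homomorphism sending $1$ to
$g$. If $\psi:R^+\to G_R$ is any homomorphism, then $\log\psi$ is an
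additive map $R\to R^n$. Since $R$ is an $E$-ring, this map is determined
by its value at $1$.
\end{proof}

In the second construction we modify the powers on one conjugacy class of
abelian subgroups. A twisting of $R$-group structures is also used in the
last section of \cite{IKK}, there to produce a nilpotent example. Let
$\h_\Q$ be the rational Lie algebra with basis $X,Y,U,V$ and
\[ [X,Y]=U,\qquad[X,U]=V, \]
all other brackets of basis elements being zero or determined by
antisymmetry. Let $G_0$ be the subgroup of $\exp\h_\Q$ generated by
$x=\exp X$ and $y=\exp Y$. It is torsion-free and nilpotent of class
three.

\begin{proposition}\label{twist}
Suppose that $S=\Q\otimes R$ has dimension at least two over $\Q$. Then
$G_0$ embeds in an $R$-group $\Gamma$ in which $\langle x^r,y\rangle$ is
not nilpotent for some $r\in R$.
\end{proposition}

\begin{proof}
Let $k$ be a residue field of $S$, and write $\bar r$ for the image of
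$r$ in $k$. Put $H=\exp(\h_\Q\otimes k)$, an $R$-group under
$h^r=\exp(\bar r\log h)$. The $Y$-coordinate of $\log h$ defines a
homomorphism $\chi:H\to k^+$. Call its kernel $H_0$. For $h\in H_0$ we
write $\log h=aX+bU+cV$. Conjugating $h$ by $h'\in H$ has the following
effect on the first two coordinates:
\begin{equation}\label{conj}
(a,b)\longmapsto(a,\,b-a\chi(h')).
\end{equation}

Regard $S\otimes_\Q k$ as an $S$-module through the first factor, and let
$M$ be the kernel of the multiplication map $S\otimes_\Q k\to k$. The
elements
\[ d(r,a)=r\otimes a-1\otimes\bar ra\in M\qquad(r\in R,\ a\in k) \]
are additive in $r$ and in $a$, and they satisfy
\begin{equation}\label{cocycle}
d(1,a)=0,\qquad s\,d(r,a)+d(s,\bar ra)=d(sr,a).
\end{equation}
The group algebra $\Q[t^a:a\in k]$ of $k^+$ is a domain. Let $K$ be its
field of fractions and put $W=M\otimes_\Q K$. This is an $S$-module and a
$K$-vector space. Let $h\in H$ act on $W$ as multiplication by
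$t^{\chi(h)}$, and put $\Gamma=W\rtimes H$. Note that $W\times H_0$ is a
normal subgroup.

We define the powers of $g=wh\in\Gamma$ in two cases.

{\it Case 1: $\chi(h)\ne0$.} As $1-t^{\chi(h)}$ is invertible, there is a
unique $v\in W$ with $g=vhv^{-1}$. Put $g^r=vh^rv^{-1}$, where $h^r$ is
the power in $H$.

{\it Case 2: $\chi(h)=0$.} Put $g^r=(rw+\delta(h,r))\,h^r$, where again
$h^r$ is the power in $H$ and
\[ \delta(h,r)=d(r,a)\otimes t^{-b/a}\ \text{ if }a\ne0,\qquad
\delta(h,r)=0\ \text{ if }a=0. \]

In Case 1 the axioms (R1)--(R4) are inherited from $H$. For (R3) observe
that either $\bar r=0$ and $g^r=1$, or $g^r$ falls under Case 1 with the
same $v$. In Case 2, axiom (R1) follows from the additivity of $d$ in
$r$, while (R2) and (R3) follow from (\ref{cocycle}). By (\ref{conj}) we
have
\[ \delta(h'hh'^{-1},r)=t^{\chi(h')}\delta(h,r), \]
which gives (R4) for conjugation by $H$. Conjugation by $W$ is trivial on
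$W\times H_0$.

To check (R5), let $g=wh$ and $g'=w'h'$ commute. Suppose first that one
of them, say $g$, falls under Case 1. By (R4) we may assume $g=h$. The
centralizer of $h$ in $\Gamma$ lies in $H$, and by (\ref{conj}) its
elements in $H_0$ have $a=0$. So on this centralizer the new powers agree
with those of $H$, and (R5) holds.

Suppose next that $h,h'\in H_0$, with coordinates $(a,b)$ and $(a',b')$.
They commute, so $ab'=a'b$, and the coordinates of $hh'$ are
$(a+a',b+b')$. If $a=a'=0$, all terms $\delta$ vanish. Otherwise the
three pairs lie on one line $b=-\varepsilon a$ with $\varepsilon\in k$.
On this line $\delta=d(r,a)\otimes t^{\varepsilon}$, also at the origin,
and this is additive in $a$. So (R5) holds again, and $\Gamma$ is an
$R$-group.

Finally choose $r\in R$ whose image in $S$ is not a rational multiple of
$1$. Then $d(r,1)\ne0$, so the $W$-component $w_0=d(r,1)\otimes1$ of
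$x^r$ is non-zero. The $W$-component of the $n$-fold commutator
$[y,[y,\dots[y,x^r]\dots]]$ is $(t^1-1)^nw_0$, which is non-zero for
every $n$.
\end{proof}

The third construction answers \cite[Problem 1]{IKK}. By (R5), the powers
in an $R$-group $\Gamma$ induce powers on $\Gamma/Z(\Gamma)$.

\begin{proposition}\label{center}
For $R=\E$ there is an $R$-local group $\Gamma$ such that the induced
powers on $\Gamma/Z(\Gamma)$ violate {\rm(R5)}. Hence no class of
$R$-groups contains all $R$-local groups and is closed under quotients by
the center.
\end{proposition}

\begin{proof}
Since $7=(3+\sqrt2)(3-\sqrt2)$, we have $R/7R=\FF_7$. Also
$R/\sqrt2R=\FF_2$. Thus $R/\Z$ is $7$-divisible, and it has no non-zero
homomorphism to $R^+$ or to an $\FF_7$-vector space. In particular $R$ is
an $E$-ring.

Put $J=\frac1{\sqrt2}R$. Then $J/R$ has order two, and $\binom r2\in J$
for all $r\in R$. Let $H=R\times R\times J$ with
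\begin{align*}
(a,b,c)(a',b',c')&=(a+a',\,b+b',\,c+c'+ab'),\\
(a,b,c)^r&=\bigl(ra,\,rb,\,rc+\tbinom r2ab\bigr).
\end{align*}
This is a subgroup of the Heisenberg group over $\Q(\sqrt2)$, closed
under powers from $R$. Its logarithms have coordinates in $\frac12R$, so
$H$ is $R$-local by the last paragraph of the proof of Lemma \ref{GR}.

Let $K$ be the field of fractions of the group algebra
$\FF_7[t^{(a,b)}:a,b\in R]$. Define a homomorphism $\chi:H\to K^\times$
by $\chi(a,b,c)=\pm t^{(a,b)}$, with the plus sign exactly when $c\in R$.
Its kernel is the central subgroup $Z_0=\{(0,0,c):c\in R\}$. Let $H$ act
on $K^+$ through $\chi$, and put $\Gamma=K^+\rtimes H$. Then
$Z(\Gamma)=Z_0$.

We check that $\Gamma$ is $R$-local. Let $g=wh\in\Gamma$. If
$h\notin Z_0$, we may conjugate and assume $g=h$. The centralizer of $g$
then lies in the $R$-local group $H$, so there is exactly one
homomorphism $R^+\to\Gamma$ sending $1$ to $g$. If $h\in Z_0$, then any
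such homomorphism projects to $r\mapsto h^r\in Z_0$. It therefore takes
values in $K^+\times Z_0$. This is an $R$-module which receives no
non-zero homomorphism from $R/\Z$, so again there is exactly one.

The elements $x=(1,0,0)$ and $y=(0,1,0)$ commute modulo $Z_0$. However
\[ x^ry^r=(xy)^r\cdot\bigl(0,0,\tbinom r2\bigr), \]
and for $r=\sqrt2$ we have $\binom r2=1-\frac1{\sqrt2}\notin R$.
\end{proof}

\section{Main Theorem}

We return to an arbitrary class $\F$ with localization $L$. The condition
$\gamma_{k+1}(A)=\gamma_{k+2}(A)$ below implies that every nilpotent
image of $A$ has class at most $k$. It holds in particular when $A$
itself is nilpotent of class at most $k$.

\begin{mtheorem}\label{main}
Let $k\ge1$, and suppose that $\gamma_{k+1}(A)=\gamma_{k+2}(A)$ for the
domain $A$ of every member of $\F$. If $k\ge3$, suppose also that $L$
sends nilpotent groups of class at most $k$ to nilpotent groups. Then the
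closure of any nilpotent subgroup $G$ of a local group satisfies all laws
of $G$. Consequently, for every nilpotent group $G$, the group $LG$
satisfies all laws of $G$, and so is nilpotent of at most the same class.
\end{mtheorem}

\begin{proof}
By Lemma \ref{basic}(3) it suffices to prove the statement about
closures. By Lemmas \ref{basic}(3) and \ref{two}, the additional
hypothesis on $L$ also holds when $k\le2$.

Fix a local group $C$. We prove by induction on $c$ that the statement
holds for all subgroups $G\subseteq C$ of class at most $c$. We construct
a continuous ascending chain of subgroups $G_\alpha\subseteq\cl(G)$,
starting with $G$, each of which satisfies all laws of $G$. In particular
each has class at most $c$. Laws pass to unions of chains, so only
successor steps need attention.

If $G_\alpha$ is closed, it equals $\cl(G)$ and we are done. Otherwise
there are $f:A\to B$ in $\F$ and $\varphi:A\to G_\alpha$ with
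$\tp(B)\not\subseteq G_\alpha$. Put
\[ G_{\alpha+1}=\langle G_\alpha,\tp(B)\rangle\subseteq\cl(G). \]
By Lemma \ref{step} it is enough to find a nilpotent subgroup $N$ of $C$
which contains $\tp(B)$ and is normalized by $G_\alpha$.

{\it Case 1: $c\le k$.} Let $N$ be the image of the homomorphism
$LG_\alpha\to C$ induced by the inclusion. It is nilpotent and contains
$G_\alpha$. The composite $A\to G_\alpha\to LG_\alpha$ extends to $B$,
and following this extension by $LG_\alpha\to C$ gives $\tp$. So
$\tp(B)\subseteq N$.

{\it Case 2: $c>k$.} Consider
\[ M=\varphi(A)\,G_\alpha', \]
a normal subgroup of $G_\alpha$. We claim that its class is at most
$c-1$. Take a left-normed commutator of length $c$ with entries from
$\varphi(A)\cup G_\alpha'$. If all entries lie in $\varphi(A)$, it is
trivial, because $\varphi(A)$ has class at most $k<c$. If some entry lies
in $G_\alpha'$, the commutator belongs to $\gamma_{c+1}(G_\alpha)=1$.
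This proves the claim.

By induction $N=\cl(M)$ is nilpotent. It contains $\tp(B)$ because it is
closed, and $G_\alpha$ normalizes it by Lemma \ref{basic}(2).

Thus the chain can be continued as long as $G_\alpha$ is not closed. It
is strictly increasing inside $C$, so it must reach $\cl(G)$.
\end{proof}

\begin{corollary}\label{rings}
Let $R$ be any ring. If $G$ is nilpotent, then $L_RG$ satisfies all laws
of $G$. If $G$ is locally nilpotent, then so is $L_RG$.
\end{corollary}

\begin{proof}
Apply the Main Theorem to $\F=\{\Z\to R^+\}$. For the second statement
note that a directed union of subgroups closed under powers is closed
under powers. So $L_RG$ is the directed union of the closures of the
finitely generated subgroups of $\eta G$.
\end{proof}

For $R=\E$ this solves \cite[Problem 2]{IKK}.

\begin{corollary}
Let $L$ be as in the Main Theorem, and let $G$ be nilpotent of finite
exponent, for example a finite $p$-group. Then $\eta:G\to LG$ is
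surjective.
\end{corollary}

\begin{proof}
The group $LG$ is nilpotent of finite exponent. If $\eta G\ne LG$, then
by nilpotency $LG/(\eta G)(LG)'$ is a non-trivial abelian group of finite
exponent. It maps onto $\Z/p\Z$ for some prime $p$, and $LG$ has an
element of order $p$. This gives a non-trivial endomorphism of $LG$ which
is trivial on $\eta G$, contradicting the universal property.
\end{proof}

Next we compare localization with completion.

\begin{theorem}\label{completion}
For a torsion-free commutative ring $R$ the following are equivalent.
\begin{enumerate}
\item $C_RG$ is nilpotent for every nilpotent group $G$.
\item $C_RG_0$ is locally nilpotent, where $G_0$ is the group of class
three from Section 3.
\item $R$ is a subring of $\Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). If (3) fails, then $\Q\otimes R$ has dimension
at least two. The embedding of Proposition \ref{twist} extends to a
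homomorphism of $R$-groups $C_RG_0\to\Gamma$. Hence $x^r$ and $y$
generate a non-nilpotent subgroup of $C_RG_0$, and (2) fails.

Suppose that (3) holds. Every element of $R$ is a fraction whose
denominator $n$ is a unit of $R$, and by (R3) $n$-th roots are unique in
an $R$-group. So a homomorphism from $R^+$ to an $R$-group is determined
by its value at $1$. Thus every $R$-group is $R$-local, $C_R=L_R$, and
(1) follows from Corollary \ref{rings}.
\end{proof}

For example, over $\Z_p$, over $\E$, and over the ring of \cite{GSS}, the
completion of $G_0$ is not even locally nilpotent, although its
localization has class three. We now identify such localizations.

\begin{theorem}\label{compute}
Let $R$ be a torsion-free $E$-ring and let $G$ be a finitely generated
torsion-free nilpotent group. Then the inclusion $G\to G_R$ is the
$R$-localization of $G$.
\end{theorem}

\begin{proof}
Put $C=L_RG$, which is nilpotent by Corollary \ref{rings}. By Lemma
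\ref{GR} the inclusion induces a homomorphism $\pi:C\to G_R$. It
preserves powers, so it is surjective. We have to prove that it is
injective.

Let $P$ be the set of primes $p$ with $R\ne\Z+pR$. A {\em $P$-number} is
a positive integer with all prime factors in $P$. For $p\in P$ there is a
non-zero homomorphism $R^+\to\Z/p\Z$ which kills $1$, so $C$ has no
elements of order $p$. Therefore $C$ embeds in a nilpotent group $C^*$ in
which $d$-th roots exist uniquely for all $P$-numbers $d$, see
\cite[Chapter I]{HMR}. Put
\[ T=R[p^{-1}:p\in P]\subseteq S=\Q\otimes R. \]
For $h\in C$, $r\in R$ and a $P$-number $d$, let $h^{r/d}$ be the $d$-th
root of $h^r$ in $C^*$. This defines a homomorphism $T\to C^*$,
$t\mapsto h^t$.

We have $T=\Z+mT$ for all $m\ge1$. It follows that a rational polynomial
$q$ which is integer-valued on integer tuples maps tuples from $T$ into
$T$. Indeed, choose $m$ such that $mq$ has integer coefficients, and
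approximate the arguments by integers modulo $mT$.

{\it Claim.} Let $u:R\to C^*$ be a finite product of functions
$r\mapsto h^{q(r)}$, where $h\in C$ and $q$ is a polynomial over $S$ with
$q(R)\subseteq T$. If $u$ is trivial on $d\Z$ for some $P$-number $d$,
then $u$ is trivial.

The values of the finitely many polynomials $q$ have bounded denominators
over $R$ and lie in $T$. So they lie in $\frac1eR$ for a single
$P$-number $e$. Let $N\subseteq C^*$ be generated by all $h^{r/e}$ with
$h\in C$ and $r\in R$. Taking differences of the polynomials shows that
the factors of $u$ have finite degree as functions into $N$.

The generators of $N$ have their $e$-th powers in $C$, and commutators of
length $j$ are multilinear modulo $\gamma_{j+1}(N)$. Hence
$C\gamma_{j+1}(N)$ is normal in $C\gamma_j(N)$, with quotient of exponent
dividing $e^j$. As $N$ is nilpotent, there is a $P$-number $e'$ such that
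$g^{e'}\in C$ for all $g\in N$.

Let $\psi:R^+\to N$ be a homomorphism with $\psi(d)=1$. Then
$r\mapsto\psi(r)^{de'}$ is a homomorphism into $C$ which kills $1$, so it
is trivial. By uniqueness of roots $\psi$ is trivial. The Claim now
follows from Lemma \ref{rigid}.

Choose a Mal'cev basis $g_1,\dots,g_n$ of $G$. By \cite{H} there are
rational polynomials $\mu_i,\nu_i$, integer-valued on integer tuples,
such that
\[ \prod_ig_i^{a_i}\prod_ig_i^{b_i}=\prod_ig_i^{\mu_i(a,b)},\qquad
\Bigl(\prod_ig_i^{a_i}\Bigr)^s=\prod_ig_i^{\nu_i(a,s)}. \]
Each element of $G_S$ is uniquely a product $\prod_ig_i^{a_i}$ with
$a_i\in S$, and these polynomial identities remain valid over $S$. The
products with all $a_i\in T$ therefore form a subgroup $G_T$ which is
closed under powers from $T$. So $G_R\subseteq G_T$. Define
\[ \theta:G_T\to C^*,\qquad
\theta\Bigl(\prod_ig_i^{a_i}\Bigr)=\prod_i\eta(g_i)^{a_i}. \]
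The identity
\[ \prod_i\eta(g_i)^{a_i}\prod_i\eta(g_i)^{b_i}
=\prod_i\eta(g_i)^{\mu_i(a,b)} \]
holds for integer arguments. We extend it to arguments in $T$ one
variable at a time. To do so, fix the other variables, write the given
one as $r/d$ with $d$ a $P$-number, and apply the Claim to the quotient
of the two sides as a function of $r$. Thus $\theta$ is a homomorphism.

The subgroup $D=\{h\in C:\theta\pi(h)=h\}$ contains $\eta G$. Let
$h\in D$ and write $\pi(h)=\prod_ig_i^{a_i}$. Then
\[ \theta\pi(h^r)\,h^{-r}=\prod_i\eta(g_i)^{\nu_i(a,r)}\cdot h^{-r}. \]
This is trivial for $r\in\Z$, hence for all $r\in R$ by the Claim. So $D$
is closed, and $D=C$ by Lemma \ref{basic}(3). Therefore $\pi$ is
injective.
\end{proof}

Take for $R$ the almost-free $E$-ring of cardinality $\aleph_1$ from
\cite{GSS}. Theorem \ref{compute}, Corollary \ref{rings} and Lemma
\ref{GR} then give the following statement in ZFC.

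\begin{corollary}
There is a localization functor which embeds every non-trivial finitely
generated torsion-free nilpotent group $G$ in a group of cardinality
$\aleph_1$ with the same laws as $G$, all of whose countable subgroups
have a finite central series with free abelian factors.
\end{corollary}

\begin{remark}
For $k\ge3$ the Main Theorem only reduces the nilpotency question to
groups of class at most $k$, and by \cite{IK} its additional hypothesis
cannot be omitted for all $k$. We have not decided whether that
hypothesis is automatic when the codomains of the members of $\F$ are
nilpotent as well. Nor have we decided whether every localization which
preserves surjections preserves nilpotency.
\end{remark}

\end{document}
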